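\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{A short proof that Wirtinger number equals bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC code: 57K10.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Blair, Kjuchukova, Velazquez and Villanueva that the Wirtinger number and the bridge number of a link coincide. A coloring of a diagram puts the points lying over and under its crossings in a linear order. Placing each point at a depth equal to its position in this order gives an embedding with no more maxima than seeds. The argument treats all knots and links at once, with no exceptional diagrams and no induction on the number of components.
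\end{abstract}
\maketitle

\section{Introduction}

The Wirtinger number has its origin in a question of Cappell and Shaneson \cite[Problem 1.11]{Kirby}.

\begin{quest}\label{MRC}
If $n$ meridians generate the group of a link, must the link have bridge number at most $n$?
\end{quest}

The Meridional Rank Conjecture predicts that it must. This is known, for instance, when $n=2$ \cite{BZ}, for torus links \cite{RZ}, and for families of links with suitable Coxeter quotients \cite{BBK}. Blair, Kjuchukova, Velazquez and Villanueva \cite{BKVV} showed that the answer is yes for every link, provided the meridians are Wirtinger generators of a diagram from which all the others can be obtained by applying one crossing relation at a time. The purpose of this note is to give a simpler proof of their theorem.

We recall the definitions. Links are smooth, lie in $\mathbb{R}^3\subset S^3$, and are considered up to isotopy. The \emph{bridge number} $\beta(L)$ is the least number of local maxima of the coordinate $z$ among the embeddings of $L$ on which $z$ is a Morse function.

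A \emph{diagram} $D$ of $L$ is obtained from an embedding by forgetting $z$. It consists of an immersion $p\colon M\to\mathbb{R}^2$ of a finite union of circles $M$, whose only multiple points are transverse double points, called \emph{crossings}, together with a labeling of the two preimages of each crossing $c$ as the \emph{over-point} $c^+$ and the \emph{under-point} $c^-$. The \emph{strands} of $D$ are the components left when all under-points are removed from $M$. Each strand is an open arc or a circle. The \emph{over-strand} at $c$ is the strand containing $c^+$, and the \emph{under-strands} at $c$ are the strands on the two sides of $c^-$. These three need not be distinct.

Suppose that some strands have been colored. A \emph{coloring move} is available at $c$ if the over-strand and one under-strand at $c$ are colored while the other under-strand is not. The move colors that other under-strand. We say that $D$ \emph{can be colored from $k$ seeds} if, starting with $k$ colored strands, called \emph{seeds}, some sequence of moves colors every strand. (In \cite{BKVV} each seed has its own color, which the moves pass along. As noted in the appendix there, the names of the colors have no effect on which moves are available, so we omit them.)

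\begin{defn}[\cite{BKVV}]
Let $\omega(D)$ be the least $k$ such that $D$ can be colored from $k$ seeds. The \emph{Wirtinger number} of $L$ is $\omega(L)=\min\{\omega(D): D\text{ is a diagram of }L\}$.
\end{defn}

\begin{thm}[Main Theorem of \cite{BKVV}]\label{main}
Every link $L\subset S^3$ satisfies $\omega(L)=\beta(L)$.
\end{thm}

The inequality $\omega(L)\le\beta(L)$ is classical, and the content of the theorem is $\beta(L)\le\omega(L)$. The proof in \cite{BKVV} puts each strand in a horizontal plane, with later strands lower, and then reconnects the strands: monotonically where their colors agree, and through a minimum where they differ. To justify this, one shows that each color class is connected and has a single peak, and that a crossing inside a color class can be passed monotonically. For knots, the last step uses the fact that a knot of meridional rank one is trivial. For links it can fail, which leads to a third type of crossing, a separate class of ``cut-split'' diagrams, and an induction on the number of components. Pongtanapaisan's proof for virtual links \cite{P} has the same structure. The method was adapted to width in \cite{Lee,LPV}, while the extensions in \cite{BPV,BKP} take Theorem~\ref{main} as an input.

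We keep from \cite{BKVV} the idea that what is colored later should lie lower, but we assign heights to points instead of strands. The key choice is that \emph{an under-point is given its height at the moment a move passes through it, and goes to the bottom if no move does}. The two hypotheses of a coloring move then become exactly the two facts needed. Because the over-strand is already colored, the crossing is of the correct type. Because an under-strand is already colored, no maximum is created. None of the auxiliary steps listed above is required.

Other ingredients also have precedents. Reading time of traversal as depth is the familiar reason that a descending diagram is unknotted. It also underlies Schaffer's notion of danceability, developed in \cite{Dance}, whose ``over-first rule'' is our condition (1) below. Dancers must follow an orientation, whereas colors spread both ways; in \cite{Dance} danceability is shown to equal $\beta$ and to be an upper bound for $\omega$, and the inequality $\beta\le\omega$ is quoted from \cite{BKVV}. Heights on over- and under-points are used for a different optimization problem in \cite{CSS}.

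Our proof works one diagram at a time. Following Blair, Kjuchukova and Ozawa \cite{BKO}, let $b_\perp(D)$ be the least number of local maxima of $z$ among the Morse embeddings with diagram $D$. We obtain the following statement, which they proved for knots \cite[Theorem 1.3]{BKO} using the construction of \cite{BKVV}.

\begin{cor}\label{diagram}
Every link diagram $D$ satisfies $\omega(D)=b_\perp(D)$.
\end{cor}

\section{Proof of the main theorem}

Fix a diagram $D$ of $L$, with immersion $p\colon M\to\mathbb{R}^2$. We never change $p$. We first turn a coloring into a third coordinate, and then turn a third coordinate into a coloring.

\begin{defn}
A \emph{height function} for $D$ is a Morse function $h\colon M\to\mathbb{R}$ such that $h(c^+)>h(c^-)$ at every crossing $c$.
\end{defn}

For such an $h$, the map $(p,h)\colon M\to\mathbb{R}^3$ is an embedding of $L$. Indeed, if $(p,h_0)$ is the embedding from which $D$ was obtained, then the maps $(p,(1-t)h_0+th)$, $0\le t\le 1$, keep each $c^+$ above $c^-$, so they form an isotopy.

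\begin{prop}\label{lift}
If $D$ can be colored from $k$ seeds, then $D$ has a height function with at most $k$ local maxima.
\end{prop}

\begin{proof}
Mark all over-points and under-points on $M$, and mark two further points on each strand. The marked points cut $M$ into arcs with distinct endpoints; call the endpoints of such an arc \emph{neighbors}. Fix a sequence of moves that colors $D$ from $k$ seeds, and list the marked points as follows.
\begin{enumerate}
\item[(a)] For each seed in turn, list its marked points in order along it.
\item[(b)] For each move in turn, say the move at $c$ that colors $s$, list $c^-$ and then the marked points of $s$, in order going away from $c^-$.
\item[(c)] List the remaining under-points in any order.
\end{enumerate}
Each strand is colored once, and no two moves occur at the same crossing, since a move leaves both under-strands there colored. So every marked point is listed exactly once.

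When an under-point $c^-$ is listed, all marked points of the over-strand at $c$, and of at least one under-strand at $c$, are already on the list. In (b) this is the definition of a coloring move, and in (c) it holds because all strands have been dealt with. Consequently:
\begin{enumerate}
\item[(1)] at every crossing, $c^+$ comes before $c^-$;
\item[(2)] every marked point, except the first one on each seed, comes after one of its neighbors.
\end{enumerate}
In (2), the neighbor for an under-point is the adjacent marked point on the under-strand already listed. For any other point it is the preceding entry.

Let $v_1,\dots,v_N$ be the list. Set $h(v_i)=-i$, and extend $h$ to a Morse function on $M$ that is strictly monotone on each arc between neighbors.\footnote{In a suitable coordinate $t$ centered at $v_i$, take $h=-i-t^2$, $-i+t$ or $-i+t^2$, according as none, one or both of the two arcs at $v_i$ lead to a higher marked point. Join these local pieces without critical points.} By (1), $h$ is a height function for $D$. A local maximum of $h$ is a marked point with no higher neighbor, so by (2) it is the first point on one of the $k$ seeds.
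\end{proof}

The converse is the classical argument of working down from the maxima, in a form that needs no preliminary isotopy; compare \cite[Theorem 1.3]{BKO}.

\begin{prop}\label{descend}
If $D$ has a height function $h$ with $k$ local maxima, then $D$ can be colored from at most $k$ seeds.
\end{prop}

\begin{proof}
For each local maximum, take as a seed one strand whose closure contains it. Perform moves until none is available. Suppose some strands remain uncolored. Let $U\subset M$ be the closure of their union, and let $x$ be a highest point of $U$.

If $x$ were interior to $U$, it would be a local maximum of $h$ lying in the closure of no colored strand, contrary to the choice of seeds. So $x$ is a boundary point of $U$, that is, an under-point $c^-$ between a colored strand and an uncolored one. Since $h(c^+)>h(x)$, the point $c^+$ is not in $U$, so the over-strand at $c$ is colored. Thus a move is available at $c$, a contradiction.
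\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{lift}, applied to a diagram with $\omega(D)=\omega(L)$, gives an embedding of $L$ with at most $\omega(L)$ local maxima. Hence $\beta(L)\le\omega(L)$.

Conversely, take an embedding of $L$ on which $z$ is Morse with $\beta(L)$ local maxima. After a small generic perturbation of its first two coordinates, it has a diagram $D$, and $z$ is a height function for $D$. Proposition~\ref{descend} gives $\omega(L)\le\omega(D)\le\beta(L)$.
\end{proof}

\begin{example}
In the standard trefoil diagram, the over- and under-points occur around $M$ in the order shown below. Each strand contains an over-point, and we omit the extra marks. Take as seeds the strands through $3^+$ and $1^+$. A move at crossing $1$ colors the strand through $2^+$. The list is $3^+,1^+;\ 1^-,2^+;\ 2^-,3^-$, and the heights are
\[
\begin{array}{c|cccccc}
\text{point} & 1^- & 3^+ & 2^- & 1^+ & 3^- & 2^+\\ \hline
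h & -3 & -1 & -5 & -2 & -6 & -4
\end{array}
\]
Each $c^+$ lies above $c^-$. Reading cyclically, the only local maxima are $3^+$ and $1^+$.

The standard Hopf diagram, which is one of the exceptional cases in \cite{BKVV}, is handled in the same way. Its two circles carry the points $1^+,2^-$ and $2^+,1^-$. Both strands are seeds, the list is $1^+,2^+;\ 1^-,2^-$, and each circle has one maximum.
\end{example}

\section{Applications and further questions}

\begin{proof}[Proof of Corollary~\ref{diagram}]
The Morse embeddings with diagram $D$ are exactly the maps $(p,h)$ with $h$ a height function for $D$. So Proposition~\ref{lift} gives $b_\perp(D)\le\omega(D)$, and Proposition~\ref{descend} gives the reverse inequality.
\end{proof}

It follows that switching every crossing of a link diagram preserves $\omega(D)$, although it changes the strands. Indeed, $h$ is a height function for $D$ exactly when $-h$ is one for the switched diagram, and a Morse function on $M$ has as many minima as maxima.

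Neither proposition uses the fact that $p$ takes values in the plane. Corollary~\ref{diagram} therefore holds, with the same proof, for diagrams on any surface $\Sigma$ and embeddings in $\Sigma\times\mathbb{R}$. In particular, Proposition~\ref{lift} supplies the embedding with few maxima on which the theorem for virtual links \cite[Theorem 3.3]{P} rests.

We return to Question~\ref{MRC}. Our argument depends on each relation being located at a crossing, and it says nothing new about arbitrary meridional generating sets. An intermediate case is treated by Blair, Kjuchukova and Pfaff \cite{BKP}. They allow relations coming from certain spheres visible in a diagram, and show that the resulting \emph{plain sphere number} equals $\omega(L)$, and hence $\beta(L)$.

\begin{quest}
Can an embedding with at most $k$ maxima be read off directly from a plain sphere coloring with $k$ seeds, without first converting it to a Wirtinger coloring?
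\end{quest}

\end{document}
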